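\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\divv}{div}
\newcommand{\C}{\mathbb C}
\newcommand{\fl}{\mathfrak l}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title[Ozone derivations and Poisson cohomology]
{Ozone derivations and Poisson cohomology\\
for potentials of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Hilbert series of all Poisson cohomology groups of the
Jacobian bracket on $\C[x,y,z]$ given by a reduced weighted homogeneous
potential, with no restriction on the weights, the degree or the
singularities. A less explicit formula covers non-reduced potentials.
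For an arbitrary nonconstant potential, homogeneous or not, we prove
that every ozone derivation is Hamiltonian if and only if the general
fiber is connected and has first Betti number zero. These results
extend theorems of Tang--Wang--Zhang and Huang--Tang--Wang--Zhang on
brackets of degree zero, and the Hilbert series given by Pichereau's
work on isolated singularities.
\end{abstract}

\maketitle

\section*{Introduction}

The Poisson cohomology of polynomial rings in three variables has been
determined in several cases. Van den Bergh \cite{VdB} treated smooth
cubic potentials, and Pichereau \cite{Pi} treated weighted homogeneous
potentials with an isolated singularity. Tang, Wang and Zhang
\cite[Theorem 0.6 and Corollary 0.7]{TWZ} proved that, for a nonzero
quadratic bracket, rigidity, $PH^1$-minimality and $H$-ozoneness are
each equivalent to being unimodular with an irreducible potential.
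They computed the cohomology in that case. Huang, Tang, Wang and Zhang
\cite[Theorem 0.6]{HTWZ} extended this to weighted brackets of degree
zero, where the potential has to be irreducible and ``balanced''. Both
proofs depend on a classification of the potentials. In this paper we
use the topology of the symplectic leaves instead, which allows us to
treat every degree.

The base field is $\C$. For a nonconstant $\Omega\in A:=\C[x,y,z]$, let
$A_\Omega$ be $A$ with the bracket
$$\{f,g\}\,\nu=df\wedge dg\wedge d\Omega,\qquad
\nu:=dx\wedge dy\wedge dz.$$
Write $Z$ for the Poisson center, and $Pd(A)$ and $Hd(A)$ for the spaces
of Poisson and Hamiltonian derivations. Following \cite{TWZ}, a Poisson
derivation is {\it ozone} if it kills $Z$. These derivations form a
space $Od(A)$, and $A$ is {\it $H$-ozone} if $Od(A)=Hd(A)$. Our first
result needs no grading.

\begin{theorem}
\label{thm0.1}
Let $\Omega$ be any nonconstant polynomial. Then $A_\Omega$ is
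$H$-ozone if and only if the general fiber of $\Omega:\C^3\to\C$ is
connected and has first Betti number zero.
\end{theorem}

Now give $x,y,z$ positive integer degrees $a_1,a_2,a_3$, and let
$\Omega$ be homogeneous of degree $n$ with $r$ distinct irreducible
factors. Put $\fl=a_1+a_2+a_3$. The bracket has degree $w:=n-\fl$. Let
$E$ be the Euler derivation and let $F=\{\Omega=1\}$ be the Milnor
fiber. Up to a scalar, the symplectic form of $F$ is
$\sigma:=\iota_E\nu|_F$. Define
$$\mu(t)=\prod_{i=1}^3\frac{1-t^{n-a_i}}{1-t^{a_i}},\qquad
\theta(t)=\prod_{i=1}^3\frac{1-t^{w+a_i}}{1-t^{a_i}},$$
and
\begin{equation}
\label{E0.1.1}\tag{E0.1.1}
\Delta(t)=r-1+\sum_{j=1}^{n-1}\kappa_j\,(t^j+t^{-j}),\qquad
\kappa_j:=\dim Od(A)_{w-j}.
\end{equation}
Let $\tau$ be the least degree of a homogeneous Poisson derivation that
is not ozone. If there is none, set $\tau=\infty$ and $t^\tau=0$. The
Hilbert series of a graded space $M$ is written $h_M(t)$. The main
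theorem is the following.

\begin{theorem}
\label{thm0.2}
Let $A=A_\Omega$, where $\Omega$ is homogeneous and reduced.
\begin{enumerate}
\item[(1)]
$Od(A)/Hd(A)$ is a free module over $Z=\C[\Omega]$. Its rank is
$b_1(F)=\Delta(1)$, and its Hilbert series is
$t^w\Delta(t)/(1-t^n)$.
\item[(2)]
$\tau\in\{-n,0,n,\infty\}$. If $w=0$, then $\tau=0$. If $w\neq0$, then
$\tau$ is finite if and only if $\sigma$ is exact.
\item[(3)]
The Poisson cohomology has Hilbert series
\begin{align*}
h_{PH^0(A)}(t)&=\frac1{1-t^n},\\
h_{PH^1(A)}(t)&=\frac{t^\tau+t^w\Delta(t)}{1-t^n},\\
h_{PH^2(A)}(t)&=\frac{t^{-n}\mu(t)-t^{2w}+t^{w}t^{\tau}
+(t^w+t^{2w})\Delta(t)}{1-t^n}-t^{-n}\theta(t),\\
h_{PH^3(A)}(t)&=\frac{t^{-\fl}\mu(t)+t^{2w}\Delta(t)}{1-t^n}.
\end{align*}
\end{enumerate}
\end{theorem}

Thus all four series are determined by the finite-dimensional space of
Poisson derivations of degree at most $n$. The $\kappa_j$ are
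equivariant Hodge numbers of a compactification of $F$ [Proposition
\ref{pro3.4}], and all four values of $\tau$ occur [Example
\ref{ex5.3}]. Theorem \ref{thm4.3} gives the version for non-reduced
potentials. For $w=0$, these results include the non-balanced and the
reducible potentials, whose cohomology is listed in
\cite[Table 1]{HTWZ} as not computed and as partly computed,
respectively.

As a consequence, \cite[Theorem 0.6]{TWZ} takes the following form in
arbitrary degree.

\begin{theorem}
\label{thm0.3}
Let $A$ be a weighted polynomial ring $\C[x,y,z]$ with a nonzero
Poisson bracket that is homogeneous of any degree $w$. The conditions
below are equivalent.
\begin{enumerate}
\item[(1)] $A$ is $H$-ozone.
\item[(2)] $A=A_\Omega$ with $\Omega$ homogeneous and irreducible, and
$Od(A)_{<w}=0$.
\item[(3)] $A=A_\Omega$ with $\Omega$ homogeneous and reduced, and
$b_1(F)=0$.
\item[(4)] $A=A_\Omega$ with $\Omega$ homogeneous, and
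$h_{PH^3(A)}(t)=t^{-\fl}\mu(t)/(1-t^n)$.
\end{enumerate}
When $w=0$, they are also equivalent to
\begin{enumerate}
\item[(5)] $Pd(A)=ZE\oplus Hd(A)$.
\end{enumerate}
\end{theorem}

We can also say exactly how far the irreducibility criterion of
\cite{TWZ} extends.

\begin{corollary}
\label{cor0.4}
Let $\deg x=\deg y=\deg z=1$ and $n\geq2$. The statement ``$A_\Omega$
is $H$-ozone if and only if $\Omega$ is irreducible'' holds for all
homogeneous $\Omega$ of degree $n$ precisely when $n$ is a prime power.
\end{corollary}

The tools come from singularity theory. The quotient $Od(A)/Hd(A)$ is a
variant of the Brieskorn modules of \cite{BS}, and the torsion argument
for Theorem \ref{thm0.1} is of the kind used for relative exactness in
\cite{Bo}. The spaces $P_m$ of Section \ref{sec3} form the pole order
filtration of \cite[Chapter 6]{Di}. For reduced $\Omega$ and standard
weights, Lemma \ref{lem3.2}(2,3) and Proposition \ref{pro3.4} amount to
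known facts about that filtration, in particular to the theorem of
Dimca and Sticlaru that it equals the Hodge filtration on $H^1(F)$; see
\cite[Proposition 2.2]{DS1} and \cite[Sections 2 and 4]{DS2}. We prove
these facts in the generality that we need.

Section \ref{sec1} fixes notation, and Section \ref{sec2} proves
Theorem \ref{thm0.1}. Section \ref{sec3} compares ozone derivations
with $H^1(F)$. The graded results are proved in Section \ref{sec4}, and
Section \ref{sec5} contains further consequences and examples.

\section{Preliminaries}
\label{sec1}

Since $\Omega$ denotes the potential, we write $\Lambda^i$ for the
module of polynomial $i$-forms on $\C^3$, and $\Lambda^i_X$ for the
sheaf of $i$-forms on a smooth variety $X$. Sheaf cohomology is taken
in the Zariski topology. The cohomology $H^i(F)$ has complex
coefficients and is computed by algebraic forms.

A nonzero bracket on $A$ is unimodular exactly when it comes from a
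potential, which can be chosen homogeneous if the bracket is. The
Poisson complex of $A_\Omega$ is written out in \cite{Pi} and
\cite[Section 1.3]{HTWZ}. It shows that
$Z=\{g\mid d\Omega\wedge dg=0\}$, that a derivation $\delta$ is Poisson
if and only if
\begin{equation}
\label{E1.0.1}\tag{E1.0.1}
d(\delta(\Omega))=\divv(\delta)\,d\Omega,
\end{equation}
and that
\begin{equation}
\label{E1.0.2}\tag{E1.0.2}
PH^3(A)\cong A/\{\delta(\Omega)\mid\divv\delta=0\}
\cong\Lambda^3/(d\Omega\wedge d\Lambda^1).
\end{equation}

The center consists of the polynomials algebraic over $\C(\Omega)$. It
is classical that $Z=\C[\Omega_0]$ for some $\Omega_0$, and that
$Z=\C[\Omega]$ if and only if the general fiber of $\Omega$ is
connected; see \cite{AP}. A derivation that kills $\Omega$ kills $Z$.
So by \eqref{E1.0.1}, $\delta$ is ozone if and only if
$\delta(\Omega)=\divv\delta=0$. Hence $\delta\mapsto\iota_\delta\nu$
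gives identifications
\begin{equation}
\label{E1.0.3}\tag{E1.0.3}
Od(A)\cong K:=\{\omega\in\Lambda^2\mid d\omega=0,\
d\Omega\wedge\omega=0\},\qquad Hd(A)\cong d\Omega\wedge dA.
\end{equation}

Suppose that $\Omega$ is homogeneous. Degrees are denoted by $|\cdot|$,
and forms are graded so that $d$ preserves degrees. Then $K_m$
corresponds to $Od(A)_{m-\fl}$, and in \eqref{E1.0.2} the class of
$g\in A$ has degree $|g|-\fl$. The Euler characteristic of the Poisson
complex \cite[(E1.3.7)]{HTWZ} gives
\begin{equation}
\label{E1.0.4}\tag{E1.0.4}
h_{PH^2(A)}=t^{-w}h_{PH^3(A)}+t^wh_{PH^1(A)}-t^{2w}h_Z-t^{-n}\theta.
\end{equation}
Factor $\Omega$ into pairwise coprime irreducibles and set
$$\Omega=f_1^{e_1}\cdots f_r^{e_r},\qquad
q=\frac{\Omega}{f_1\cdots f_r},\qquad e=\gcd(e_1,\ldots,e_r).$$
Let $u$ be a homogeneous rational function with $d\Omega\wedge du=0$.
Contraction with $E$ shows that $u^n/\Omega^{|u|}$ is constant. By
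unique factorization, $u$ is a scalar times an integer power of
$\prod f_i^{e_i/e}$. We take this product as $\Omega_0$, so that
$\Omega=\Omega_0^e$.

\section{Proof of Theorem \ref{thm0.1}}
\label{sec2}

Here $\Omega$ need not be homogeneous. Let $N=K/(d\Omega\wedge dA)$,
which is a $\C[\Omega]$-module, and let $L=\C(\Omega)$.

\begin{lemma}
\label{lem2.1}
The dimension of $N\otimes_{\C[\Omega]}L$ over $L$ is the first Betti
number of the general fiber.
\end{lemma}

\begin{proof}
Put $A_L=A\otimes_{\C[\Omega]}L$. There are finitely many critical
values, so $d\Omega$ vanishes nowhere on $\operatorname{Spec}A_L$.
Therefore $\beta\mapsto d\Omega\wedge\beta$ identifies the relative
$i$-forms of $A_L/L$ with the $(i+1)$-forms killed by $d\Omega\wedge$.
This map anticommutes with $d$. Hence $N\otimes L$ is the first de Rham
cohomology of $A_L/L$. The assertion follows by generic base change.
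\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.1}]
Suppose the general fiber is disconnected. Then
$\Omega=\varphi(\Omega_0)$ with $\deg\varphi\geq2$. The nonzero space
$M=d\Omega_0\wedge dA$ lies in $K$, and
$d\Omega\wedge dA=\varphi'(\Omega_0)M$. An element of $M$ of least
total degree does not lie in $\varphi'(\Omega_0)M$. So $N\neq0$. If the
general fiber has $b_1\neq0$, then $N\neq0$ by Lemma \ref{lem2.1}.

Conversely, assume that $Z=\C[\Omega]$ and $b_1=0$. We first show that
$\Omega-\lambda$ is irreducible for every $\lambda\in\C$. Let $f$ be an
irreducible factor. It is a unit in $A_L$, so the closed relative form
$df/f$ is exact. If $f$ were transcendental over $L$, it would vanish
along a divisor on a normal projective model of the generic fiber.
There $df/f$ would have a simple pole with nonzero residue, which is
impossible for an exact form. Thus $f\in Z=\C[\Omega]$. Comparing total
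degrees shows that $f$ is a scalar multiple of $\Omega-\lambda$.

Next suppose $(\Omega-\lambda)\omega=d\Omega\wedge dg$ with
$\omega\in K$. Then $dg$ restricts to zero on the smooth locus of the
integral surface $\Omega=\lambda$. So $g=c+(\Omega-\lambda)g'$ with
$c\in\C$ and $g'\in A$, and $\omega=d\Omega\wedge dg'$. Therefore $N$
is torsion-free. It has rank zero by Lemma \ref{lem2.1}, so $N=0$.
\end{proof}

\section{Ozone derivations and the Milnor fiber}
\label{sec3}

From now on $\Omega$ is homogeneous. It is not assumed reduced unless
we say so. Let $R=A[\Omega^{-1}]$ and $V=\operatorname{Spec}R$. The
grading gives an action of $\C^*$ on $\C^3$, and the group $G$ of $n$th
roots of unity preserves $F$. A subscript $(m)$ denotes the eigenspace
on which pullback by each $\zeta\in G$ acts as $\zeta^m$. Put
$$B^i_m=\{\eta\in\Lambda^i[\Omega^{-1}]_m\mid\iota_E\eta=0\},\qquad
\nabla_m=d-\frac mn\frac{d\Omega}{\Omega}\wedge.$$
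The map $F\times\C^*\to V$, $(v,s)\mapsto s\cdot v$, is an \'etale
$G$-cover. Under it, $\Omega$ pulls back to $s^n$, and $\eta\in B^i_m$
pulls back to $s^m\,\eta|_F$. So restriction to $F$ is an isomorphism
of complexes
\begin{equation}
\label{E3.0.1}\tag{E3.0.1}
(B_m^\bullet,\nabla_m)\cong(\Gamma(F,\Lambda_F^\bullet)_{(m)},d).
\end{equation}

Call $\beta\in\Lambda^1[\Omega^{-1}]$ {\it logarithmic} if, at the
generic point of each surface $f_i=0$, it is the sum of a regular form
and a regular multiple of $df_i/f_i$. Such forms make up a graded
subspace. If $\beta$ is logarithmic, then $\Omega\beta$ and
$d\Omega\wedge\beta$ are polynomial forms.

The next lemma is the source of our degree bounds.

\begin{lemma}
\label{lem3.1}
Let $m>0$ and $\eta\in\Lambda^1[\Omega^{-1}]_m$. If $\nabla_m\eta$ is a
polynomial form, then $\eta-\nabla_mu$ is logarithmic for some
$u\in R_m$.
\end{lemma}

\begin{proof}
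Take a projective birational morphism $X\to\C^3$ that is an isomorphism
over $V$, with $X$ smooth and $D=X\setminus V$ a simple normal crossing
divisor. Since $\C^3$ is smooth and affine, $H^1(X,\cO_X)=0$.

The complex of sheaves
$$Q^\bullet=\Lambda_X^\bullet(*D)/\Lambda_X^\bullet(\log D)$$
with differential $\nabla_m$ is exact. We recall the standard argument
\cite[Section 2]{EV}. Filter $Q^\bullet$ by raising the allowed pole
order along one component $D_i=\{y_i=0\}$ at a time. Consider the step
from order $k-1$ to order $k\geq1$. On the corresponding quotient, the
anticommutator of $\nabla_m$ with contraction by $y_i\partial_{y_i}$ is
the scalar $-k-\frac mn\operatorname{ord}_{D_i}\Omega$. This scalar is
nonzero, so each quotient is exact.

By hypothesis $\eta$ is a cocycle in $Q^1$. So there are an open cover
$\{U_j\}$ of $X$ and sections $u_j$ of $\cO_X(*D)$ on $U_j$ such that
$\eta-\nabla_mu_j$ lies in $\Lambda^1_X(\log D)$. The differences
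$u_j-u_k$ are cocycles in $Q^0$, so they are regular. As
$H^1(X,\cO_X)=0$, we may change the $u_j$ by regular functions so that
they glue to an element $u\in R$. The morphism $X\to\C^3$ is an
isomorphism over the generic point of each $f_i=0$. Thus
$\eta-\nabla_mu$ is logarithmic. Finally, replace $u$ by its component
of degree $m$.
\end{proof}

For $\omega\in K_m$ and $\eta=\iota_E\omega$, Cartan's formula and the
identity $\iota_E(d\Omega\wedge\omega)=0$ give
\begin{equation}
\label{E3.1.1}\tag{E3.1.1}
d\eta=m\omega,\qquad d\Omega\wedge\eta=n\Omega\omega.
\end{equation}
So $\nabla_m\eta=0$, and we can define
$$\rho_m:K_m\to H^1(F)_{(m)},\qquad
\omega\mapsto[\iota_E\omega|_F].$$
Let $P_m$ be the image of $\rho_m$. Note that
$\rho_{m+n}(\Omega\omega)=\rho_m(\omega)$, and that $P_m=0$ for
$m\leq0$.

\begin{lemma}
\label{lem3.2}
\begin{enumerate}
\item[(1)]
For $m>0$, the space $P_m$ consists of the classes of the polynomial
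$\nabla_m$-closed forms in $B^1_m$.
\item[(2)]
$P_m=H^1(F)_{(m)}$ for $m>n$.
\item[(3)]
$P_n=H^1(F)_{(0)}$, and this space has dimension $r-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) One inclusion was just shown. Conversely, if $\eta$ is such a form,
then $\omega=\frac1md\eta$ lies in $K_m$ and $\iota_E\omega=\eta$.

(2) By \eqref{E3.0.1}, any class is represented by a
$\nabla_{m-n}$-closed form $\eta\in B^1_{m-n}$. Since
$B^0_{m-n}=R_{m-n}$, Lemma \ref{lem3.1} lets us take $\eta$
logarithmic. Then $\Omega\eta\in B^1_m$ is polynomial and
$\nabla_m$-closed, and has the same restriction to $F$.

(3) The forms $df_i/f_i$ give a basis of $H^1(V)$. So a closed form of
degree zero on $V$ equals $\sum\lambda_i\,df_i/f_i+du$, with $u\in R_0$
and unique scalars $\lambda_i$. It lies in $B^1_0$ exactly when
$\sum\lambda_i|f_i|=0$. By \eqref{E3.0.1}, $\dim H^1(F)_{(0)}=r-1$.
Every class lies in $P_n$, because $\Omega\sum\lambda_i\,df_i/f_i$ is
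polynomial.
\end{proof}

\begin{lemma}
\label{lem3.3}
We have $\bigoplus_m\ker\rho_m=d\Omega\wedge d(q^{-1}A)$. If $\Omega$
is reduced, this is $Hd(A)$.
\end{lemma}

\begin{proof}
Let $u=g/q$ with $g\in A$ homogeneous. Then $\Omega\,du$ is
$f_1\cdots f_r$ times a logarithmic form. Hence
$d\Omega\wedge du=\frac{d\Omega}{\Omega}\wedge\Omega\,du$ is
polynomial, and it lies in $K$. Its contraction with $E$ restricts to
the exact form $n\,du|_F$.

Conversely, let $0\neq\omega\in\ker\rho_m$. By \eqref{E3.0.1},
$\iota_E\omega=\nabla_mu'$ for some $u'\in R_m$. By \eqref{E3.1.1},
$\omega=d\Omega\wedge du$, where $u=u'/(n\Omega)$. Put
$k_i=-\operatorname{ord}_{f_i}u$. We must show that $k_i<e_i$ for all
$i$.

Choose $i$ with $k_i/e_i$ maximal, and suppose $k_i\geq e_i$. Then
$g=u^{e_i}\Omega^{k_i}$ is a homogeneous polynomial not divisible by
$f_i$, and
\begin{equation}
\label{E3.3.1}\tag{E3.3.1}
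d\Omega\wedge dg=e_i\,(g/u)\,\omega
\end{equation}
vanishes to order at least $e_i$ along $f_i=0$. Dividing by
$f_i^{e_i-1}$ gives $df_i\wedge dg\equiv0\pmod{f_i}$. Contracting with
$E$ gives $|g|\,g\,df_i\equiv0\pmod{f_i}$. So $|g|=0$ and $g$ is
constant. Now \eqref{E3.3.1} gives $\omega=0$, a contradiction.
\end{proof}

Suppose now that $\Omega$ is reduced. The hypersurface
$W=\{s^n=\Omega\}\subset\C^4$ is regular in codimension one, hence
normal. With $\deg s=1$, the quotient
$\overline F=(W\setminus\{0\})/\C^*$ is a normal projective surface
containing $F=\{s\neq0\}$, and the action of $G$ extends to it. Choose
a $G$-equivariant resolution $S\to\overline F$ that is an isomorphism
over $F$, with $D=S\setminus F$ a simple normal crossing divisor. The
argument below is modeled on the extension theorem for closed forms in
\cite{SS}.

\begin{proposition}
\label{pro3.4}
Let $\Omega$ be reduced and $0<m<n$. Then
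$P_m=H^0(S,\Lambda^1_S)_{(m)}$, and
$$\dim H^1(F)_{(m)}=\dim P_m+\dim P_{n-m}.$$
\end{proposition}

\begin{proof}
Let $C\subset D$ be the union of the exceptional curves. Their
intersection matrix is negative definite. Put $S^\circ=S\setminus C$,
which is the complement of a finite set in $\overline F$.

\medskip\noindent
{\bf Claim 1:} Let $\eta\in B^1_m$ be $\nabla_m$-closed and let
$\gamma=\eta|_F$. Then $\eta$ is polynomial if and only if $\gamma$ has
logarithmic poles on $S^\circ$, if and only if $\gamma$ is regular on
$S^\circ$.

\noindent{\it Proof:}
Each component of $\{s=0\}\subset W$ dominates a boundary curve of
$\overline F$, and every boundary curve arises in this way. At a
general point of such a component, the map has the local analytic form
$(y_0,y_1,y_2)\mapsto(y_0^k,y_1)$. So both conditions on $\gamma$ can
be tested on its pullback $\eta/s^m$ to $W$.

At a general point of $f_i=0$, choose coordinates $(\Omega,y_1,y_2)$ on
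$\C^3$. Then $(s,y_1,y_2)$ are coordinates on $W$. Write
$$\eta=g_0\frac{d\Omega}\Omega+g_1\,dy_1+g_2\,dy_2.$$
The order of each $g_k$ in $s$ is a multiple of $n$, and $0<m<n$. Hence
$\eta/s^m$ is logarithmic if and only if it is regular, if and only if
all the $g_k$ vanish along $\Omega=0$. In that case $\eta$ is regular.
Conversely, if $\eta$ is regular, then $g_0$ vanishes along $\Omega=0$.
So do $g_1$ and $g_2$, because $m\,d\Omega\wedge\eta=n\Omega\,d\eta$.

\medskip\noindent
{\bf Claim 2:} The restriction $H^1(S,\cO)\to H^1(S^\circ,\cO)$ is
injective.

\noindent{\it Proof:}
The kernel is a quotient of
$H^0(S,\cO(*C)/\cO)=\varinjlim H^0(\cO_T(T))$, where $T$ runs over the
effective divisors supported on $C$. If $T\neq0$, then $T^2<0$, so
$T\cdot C'<0$ for some component $C'$ of $T$. The exact sequence
$$0\to\cO_{T-C'}(T-C')\to\cO_T(T)\to\cO_{C'}(T)\to0$$
and induction give $H^0(\cO_T(T))=0$.

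\medskip
By \cite[Section 3.2]{De}, global logarithmic forms on $S$ are closed,
and there is a $G$-equivariant exact sequence
\begin{equation}
\label{E3.4.1}\tag{E3.4.1}
0\to H^0(S,\Lambda^1_S(\log D))\to H^1(F)\to H^1(S,\cO)\to0.
\end{equation}
The last map is induced by the projection
$\Lambda^\bullet_S(\log D)\to\cO$. The logarithmic complex on $S^\circ$
also computes $H^1(F)$, and the projection commutes with restriction.
By Claim 1, a class in $P_m$ is represented by a closed regular form on
$S^\circ$, so its image in $H^1(S^\circ,\cO)$ is zero. By Claim 2, the
class lies in $H^0(S,\Lambda^1_S(\log D))_{(m)}$. The reverse inclusion
follows from Claim 1 and Lemma \ref{lem3.2}(1).

By Claim 1 again, a form in this space has poles only along $C$. Its
residue divisor is cohomologically trivial, and so it is zero by
negative definiteness. Thus $P_m=H^0(S,\Lambda^1_S)_{(m)}$. Finally,
$H^1(S,\cO)_{(m)}$ is the complex conjugate of
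$H^0(S,\Lambda^1_S)_{(n-m)}$. The dimension formula now follows from
\eqref{E3.4.1}.
\end{proof}

\section{Proofs of Theorems \ref{thm0.2} and \ref{thm0.3} and
Corollary \ref{cor0.4}}
\label{sec4}

We begin with the Poisson derivations that are not ozone.

\begin{lemma}
\label{lem4.1}
Let $g\in A$ be homogeneous, and suppose that $g\sigma$ is exact on
$F$. Then there is a logarithmic $1$-form $\beta$ of degree $|g|+\fl$
with $d\Omega\wedge d\beta=n\Omega g\,\nu$.
\end{lemma}

\begin{proof}
Put $m=|g|+\fl$. By \eqref{E3.0.1}, $g\,\iota_E\nu=\nabla_m\beta$ for
some $\beta\in B^1_m$. By Lemma \ref{lem3.1} we may take $\beta$
logarithmic. Now wedge with $d\Omega$ and use
$d\Omega\wedge\iota_E\nu=n\Omega\nu$.
\end{proof}

\begin{proposition}
\label{pro4.2}
For every homogeneous $\Omega$, we have
$h_{Pd(A)}=h_{Od(A)}+t^\tau h_Z$. Moreover:
\begin{enumerate}
\item[(1)]
If $w=0$, then $\tau=0$ and $Pd(A)=ZE\oplus Od(A)$.
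\item[(2)]
If $w\neq0$, then $\tau<\infty$ if and only if $\sigma$ is exact, and
in that case $\tau\leq n$.
\item[(3)]
If $\Omega$ is reduced, then $\tau\in\{-n,0,n,\infty\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{E1.0.1}, $\delta\mapsto\delta(\Omega)$ is a $Z$-linear map
$Pd(A)\to Z$ with kernel $Od(A)$. Its image is a graded ideal of
$\C[\Omega_0]$, hence principal. This proves the first assertion.

Let $\delta$ be a Poisson derivation of degree $k$ with
$\delta(\Omega)\neq0$. Contracting \eqref{E1.0.1} with $E$ gives
$$(n+k)\,\delta(\Omega)=n\Omega\divv\delta.$$
If $k<0$, then $\divv\delta=0$, and so $k=-n$. A nonzero derivation has
degree at least $-\max a_i>-\fl$, so this can happen only when $w<0$.

(1) If $w=0$, then $E$ is Poisson and $E(\Omega)\neq0$. By the previous
paragraph, $\tau=0$ and $E(\Omega)$ generates the image.

(2) For an integer $i\geq0$, write $\delta=\frac1n\Omega^iE+\psi$. Since
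$\divv(\Omega^iE)=(in+\fl)\Omega^i$, equation \eqref{E1.0.1} shows that
$\delta$ is Poisson with $\delta(\Omega)=\Omega^{i+1}$ if and only if
\begin{equation}
\label{E4.2.1}\tag{E4.2.1}
\psi(\Omega)=0\quad\text{and}\quad\divv\psi=\frac wn\,\Omega^i.
\end{equation}
If $\tau<\infty$, the image ideal contains some $\Omega^{i+1}$, so such
a $\psi$ exists. It is tangent to $F$. As $\sigma$ is $n$ times the
Gelfand--Leray form $\nu/d\Omega$, we get
$d\iota_\psi\sigma=\mathcal L_\psi\sigma=\frac wn\sigma$. So $\sigma$ is
exact.

Conversely, suppose $\sigma$ is exact, and take $\beta$ from Lemma
\ref{lem4.1} with $g=1$. The polynomial form $d\Omega\wedge\beta$ equals
$\iota_\psi\nu$ for a derivation $\psi$ of degree $n$. We have
$\psi(\Omega)=0$ and $\divv\psi=-n\Omega$. A scalar multiple of $\psi$
satisfies \eqref{E4.2.1} with $i=1$. Hence $\tau\leq n$.

(3) Here $Z=\C[\Omega]$, so a finite $\tau$ is a multiple of $n$. It
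lies between $-n$ and $n$ by the above.
\end{proof}

\begin{theorem}
\label{thm4.3}
Let $\Omega$ be any homogeneous potential. Put $k=n/e$, $p_m=\dim P_m$
and $c_m=\dim H^1(F)_{(m)}$. Then $h_Z=1/(1-t^k)$, and
\begin{align}
\label{E4.3.1}\tag{E4.3.1}
h_{Od(A)}&=t^w\Big(t^{-|q|}h_A-\frac{t^{k-n}}{1-t^k}\Big)\\
\notag
&\quad+\frac{t^w}{1-t^n}\Big(r-1+\sum_{m=1}^{n-1}
\big(p_mt^{m-n}+(c_m-p_m)t^m\big)\Big),\\
\label{E4.3.2}\tag{E4.3.2}
h_{PH^1(A)}&=h_{Od(A)}-t^w(h_A-h_Z)+t^\tau h_Z,\\
\label{E4.3.3}\tag{E4.3.3}
h_{PH^3(A)}&=\frac{t^{-\fl}\mu}{1-t^n}
+t^w\Big(h_{Od(A)}-t^wh_A+\frac{t^w}{1-t^n}\Big).
\end{align}
The series $h_{PH^2(A)}$ is then given by \eqref{E1.0.4}.
\end{theorem}

\begin{proof}
By Section \ref{sec1}, the kernel of $u\mapsto d\Omega\wedge du$ on
$q^{-1}A$ is spanned by the powers $\Omega_0^j$ that lie in $q^{-1}A$.
These are the powers with $j\geq1-e$. By Lemma \ref{lem3.3}, the
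kernels of the $\rho_m$ therefore contribute the first line of
\eqref{E4.3.1}. The images contribute $t^{-\fl}\sum_mp_mt^m$, which is
the second line by Lemma \ref{lem3.2}(2,3).

Equation \eqref{E4.3.2} follows from Proposition \ref{pro4.2} and
$h_{Hd(A)}=t^w(h_A-h_Z)$.

The divergence maps the derivations onto $A$ and preserves degrees. So
the divergence-free derivations have Hilbert series
$(\sum_it^{-a_i}-1)h_A$. On them, the map $\delta\mapsto\delta(\Omega)$
has degree $n$ and kernel $Od(A)$. By \eqref{E1.0.2},
$$t^{\fl}h_{PH^3(A)}
=\Big(1-\sum_it^{n-a_i}+t^n\Big)h_A+t^nh_{Od(A)}.$$
On the other hand, clearing denominators and expanding gives
$$\frac{\mu}{1-t^n}
=\Big(1-\sum_it^{n-a_i}+t^n+t^{n+w}\Big)h_A-\frac{t^{n+w}}{1-t^n}.$$
Subtracting the two equations yields \eqref{E4.3.3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.2}]
Here $q=1$ and $k=n$. By Lemma \ref{lem3.3}, $Od(A)/Hd(A)$ is
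$\bigoplus_mP_m$ up to a shift, with $\Omega$ acting by the inclusions
$P_m\subseteq P_{m+n}$. By Lemma \ref{lem3.2}, it is free of rank
$b_1(F)$.

Since $Hd(A)_{\leq w}=0$, we have $\kappa_j=p_{n-j}$. Proposition
\ref{pro3.4} then gives $c_m-p_m=\kappa_m$ for $0<m<n$. So the second
line of \eqref{E4.3.1} equals $t^w\Delta/(1-t^n)$, while the first line
equals $h_{Hd(A)}$. This proves (1). Part (2) is Proposition
\ref{pro4.2}. Part (3) follows by substitution in \eqref{E4.3.2},
\eqref{E4.3.3} and \eqref{E1.0.4}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.3}]
As in \cite[Lemma 7.6]{TWZ}, consider the modular derivation
$\mathbf m$. It is an ozone Poisson derivation of degree $w$, and
$Hd(A)_w=0$. So (1) forces $\mathbf m=0$. If (5) holds, then
$\mathbf m\in\C E$. Since $\divv\mathbf m=0$ \cite[Lemma 0.1]{TWZ},
again $\mathbf m=0$. We may therefore assume that $A=A_\Omega$ with
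$\Omega$ homogeneous. For $w=0$, Proposition \ref{pro4.2}(1) gives
(1) $\Leftrightarrow$ (5).

If $\Omega$ is not reduced, then $|q|>0$. By \eqref{E4.3.1},
$h_{Od(A)}-t^wh_A$ has a double pole at $t=1$. Under (1), or under (4)
by \eqref{E4.3.3}, this pole would be simple. So (1)--(4) all fail.

If $\Omega$ is reduced, then by Theorem \ref{thm0.2} each of (1)--(4)
says that $\Delta=0$. For (3) we use that the coefficients of $\Delta$
are nonnegative.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor0.4}]
By Theorem \ref{thm0.3}, $H$-ozoneness always implies irreducibility.
Let $\Omega$ be irreducible and $n$ a prime power. Zariski's theorem
\cite{Za} says that, for an irreducible plane curve, no nontrivial root
of unity of prime power order is an eigenvalue of the monodromy on
$H^1(F)$. The eigenvalue $1$ has multiplicity $r-1=0$. So $b_1(F)=0$,
and $A_\Omega$ is $H$-ozone.

If $n$ is not a prime power, write $n=ij$ with $i,j>1$ coprime. We use
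the classical curves of torus type. Choose forms $f$ and $g$ of degrees
$j$ and $i$ whose curves meet transversally, and let
$\Omega=f^i+\lambda g^j$ with $\lambda$ general. By Bertini's theorem,
the curve $\Omega=0$ is singular only where $f=g=0$. There it has a
single branch, because $\gcd(i,j)=1$. Two components of a projective
plane curve must meet, so $\Omega$ is irreducible. But $df\wedge dg$ is
a nonzero element of $K_{i+j}$, and $i+j<n$. Thus $Od(A)_{<w}\neq0$,
and $A_\Omega$ is not $H$-ozone.
\end{proof}

\section{Examples and comments}
\label{sec5}

We first record two more consequences. For a bracket of degree zero,
let $rgt(A)$ be the rigidity of \cite[Definition 4.3]{TWZ}.

\begin{corollary}
\label{cor5.1}
Let $\Omega$ be any homogeneous potential.
\begin{enumerate}
\item[(1)]
If $w=0$, then $A_\Omega$ and all its graded twists have
$rgt=2-r-\dim A_{|q|}$.
\item[(2)]
The $\C[\Omega]$-torsion of $PH^3(A_\Omega)$ is killed by $\Omega^2$.
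\end{enumerate}
\end{corollary}

\begin{proof}
(1) By \cite[Theorem 0.5]{TWZ}, the rigidity is $1-\dim Pd(A_\Omega)_0$.
This equals $-\dim Od(A_\Omega)_0$ by Proposition \ref{pro4.2}(1). The
constant term of \eqref{E4.3.1} is $(\dim A_{|q|}-1)+(r-1)$.

(2) The torsion is spanned by homogeneous classes killed by powers of
$\Omega$. Suppose $\Omega^ig\nu=d\Omega\wedge d\alpha$ with $g$
homogeneous. Contracting with $E$ and restricting to $F$ gives
$g\sigma=n\,d\alpha|_F$. By Lemma \ref{lem4.1},
$n\Omega^2g\nu=d\Omega\wedge d(\Omega\beta)$, where $\Omega\beta$ is
polynomial. Now apply \eqref{E1.0.2}.
\end{proof}

Part (1) reproduces the entries with $\Omega\neq0$ in the tables of
\cite[Corollary 6.7]{TWZ}. The module in part (2) is the Brieskorn
module whose torsion order is studied in \cite{Sh}.

\begin{example}
\label{ex5.2}
Let $\Omega$ be a reduced cubic in the standard grading. A nonzero
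derivation of negative degree kills $\Omega$ only when the curve
consists of three concurrent lines. In that case $\Delta=2+t+t^{-1}$,
and otherwise $\Delta=r-1$. For $r=1$, Theorem \ref{thm0.2} gives
\cite[Corollary 0.7]{TWZ}.

The potential $y^3+z^2$ with weights $(1,2,3)$ is non-balanced in the
sense of \cite{HTWZ}. Here $Od(A)_{<0}=\C\,\partial_x$, so
$\Delta=t+t^{-1}$ and $h_{PH^1(A)}=(t^{-1}+1+t)/(1-t^6)$.
\end{example}

\begin{example}
\label{ex5.3}
Use the standard grading. The potentials $x$, $xyz$ and $x^2+y^2+z^2$
have $\tau=-n$, $0$ and $\infty$, respectively. For the last one,
$\sigma$ has nonzero integral over the real sphere.

Now let $f=y^2+xz$ and $\Omega=xf(f+x^2)$, so that $n=5$ and $w=2$. We
claim that $\tau=5$. Where $x\neq0$, the functions $x,y,f$ are
coordinates. So $F$ is the product of $\C$ and an affine curve, and
$H^2(F)=0$. Thus $\tau\in\{0,5\}$.

Let $\psi$ be a derivation of degree zero that kills $\Omega$. It
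multiplies each of $x$, $f$ and $f+x^2$ by a scalar. These scalars must
be $\alpha,2\alpha,2\alpha$ for some $\alpha$, and $\psi(\Omega)=0$
gives $\alpha=0$. So $\psi$ kills the nondegenerate quadratic form $f$,
and $\divv\psi=0$. By \eqref{E4.2.1}, $\tau\neq0$, which proves the
claim.

In this example the class of $1$ in $PH^3(A)$ is torsion by Lemma
\ref{lem4.1}. It is not killed by $\Omega$. Otherwise some
divergence-free $\delta$ of degree zero would satisfy
$\delta(\Omega)=\Omega$, and $\psi=\delta-\frac15E$ would contradict the
previous paragraph. So the exponent in Corollary \ref{cor5.1}(2) is
optimal.
\end{example}

\begin{remark}
\label{rem5.4}
The equivalences of \cite[Theorem 0.6]{TWZ} fail in every dimension
$d\geq4$. Let $\Omega$ be an irreducible cubic, and adjoin central
variables $x_4,\ldots,x_d$ of degree one to $A_\Omega$. An ozone
derivation kills the new variables, and its coefficients with respect
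to them are ozone derivations of $A_\Omega$. So this quadratic Poisson
algebra is $H$-ozone. It is not rigid, because $x_4\partial_{x_4}$ is a
Poisson derivation.
\end{remark}

\begin{remark}
\label{rem5.5}
For non-reduced $\Omega$, Theorem \ref{thm4.3} takes the finitely many
numbers $p_m$ and $c_m$ as input, and we prove no analogue of
Proposition \ref{pro3.4} relating them. For non-unimodular homogeneous
brackets, we show that the conditions of Theorem \ref{thm0.3} fail, but
we do not compute the cohomology.
\end{remark}

\end{document}
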